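\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\renewcommand{\a}{\mathfrak{a}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\Fun}{\mathsf{C}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Supp}{\operatorname{SS}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
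\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\quo}{/\!/}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[A short proof of Etingof's conjecture]{A short proof of Etingof's conjecture for quantized quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bezrukavnikov and Losev found the characteristic cycles, and hence the number, of finite dimensional irreducible modules over quantized Nakajima quiver varieties of finite type and of affine type with the basic framing. We give a short proof of their theorem that applies to all framings. There are two main tools. One is the Fourier transform of constructible functions. The other is the remark that a differential operator acts injectively on a simple module unless its symbol vanishes on the singular support.
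\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Counting problem}
How many finite dimensional irreducible representations does a symplectic reflection algebra of a wreath-product group have? Etingof, \cite{E}, conjectured an answer in terms of the basic representation of an affine Lie algebra. The spherical subalgebras of these algebras quantize Nakajima quiver varieties. Bezrukavnikov and Losev, \cite{BL}, extended the conjecture to all quantized quiver varieties and proved it for quivers of finite type and in Etingof's case. The goal of this paper is to give a simpler proof of their theorem.

\subsection{Quiver varieties and their quantizations}
Let $Q$ be a quiver without loops, with vertices $Q_0$ and arrows $Q_1$. Let $\g(Q)$ be its Kac-Moody algebra, with simple roots $\alpha^i$, fundamental weights $\omega^i$, Chevalley generators $e_i,f_i$, invariant form $(\cdot,\cdot)$ and Weyl group $W(Q)$. We identify the root lattice with $\Z^{Q_0}$ and write $x\cdot y=\sum_i x_iy_i$.

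Fix $w\in\Z_{\geqslant0}^{Q_0}$. For $v\in\Z_{\geqslant0}^{Q_0}$, take spaces $V_i,W_i$ of dimensions $v_i,w_i$ and set
$$R=R(v):=\bigoplus_{a\in Q_1}\Hom(V_{t(a)},V_{h(a)})\oplus\bigoplus_{i\in Q_0}\Hom(V_i,W_i),\qquad G:=\prod_i\GL(V_i),$$
$$\omega:=\sum_i w_i\omega^i,\qquad \nu:=\omega-\sum_i v_i\alpha^i,\qquad 2N:=(\omega,\omega)-(\nu,\nu).$$
Let $\g$ be the Lie algebra of $G$ and $\mu:T^*R\to\g^*$ the moment map. We view $\theta\in\Z^{Q_0}$ as the character $\prod_i\det^{\theta_i}$ of $G$, and $\lambda\in\C^{Q_0}$ as a character of $\g$.

We call $\theta$ {\it generic} if $G$ acts freely on the semistable locus $\mu^{-1}(0)^{\theta-ss}$. In this case the quotient $\M^\theta(v)$, when nonempty, is a smooth symplectic variety of dimension $2N$ with a projective morphism $\rho$ to $\mu^{-1}(0)\quo G$. It is homotopy equivalent to the isotropic subvariety $\rho^{-1}(0)$, whose $N$-dimensional components therefore form a basis of $H_{2N}(\M^\theta(v))$. Nakajima identified this space with the weight space $L_\omega[\nu]$ of the irreducible $\g(Q)$-module with highest weight $\omega$. All homology and Grothendieck groups in this paper have complex coefficients.

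Let $D=D(R)$ be the algebra of differential operators, and $\xi_R\in D$ the vector field of $\xi\in\g$. Microlocalizing $D/D\{\xi_R-\lambda(\xi)\}$ to the semistable locus and taking $G$-invariants, one gets a quantization $\A^\theta_\lambda(v)$ of $\M^\theta(v)$. Its coherent modules supported on $\rho^{-1}(0)$ have characteristic cycles, and this gives a map
$$\CC^\theta_\lambda:K_0(\A_\lambda^\theta(v)\operatorname{-mod}_{\rho^{-1}(0)})\longrightarrow L_\omega[\nu].$$

\subsection{Main result}
A root $\beta$ is called {\it integral} if $\lambda\cdot\beta\in\Z$. Let $\a\subset\g(Q)$ be generated by the Cartan subalgebra and the root spaces of the integral real roots. Let $L^\a_\omega\subset L_\omega$ be the $\a$-submodule generated by the spaces $L_\omega[\sigma\omega]$, $\sigma\in W(Q)$.

\begin{Thm}\label{Thm:main}
Let $\theta$ be generic and let $v,w,\lambda$ be arbitrary.
\begin{enumerate}
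\item The map $\CC^\theta_\lambda$ is injective. Its image is independent of $\theta$ and contains $L_\omega^\a[\nu]$.
\item If $Q$ is of finite or affine type, the image equals $L_\omega^\a[\nu]$.
\end{enumerate}
\end{Thm}

In \cite{BL} the result is phrased in terms of the algebra $\A_\lambda(v)$ of global sections of $\A_\lambda^\theta(v)$, assumed to have finite homological dimension. The derived localization theorem, \cite[Theorem 1.1]{MN1}, then identifies the source of $\CC_\lambda^\theta$ with the Grothendieck group of finite dimensional $\A_\lambda(v)$-modules, see Remark \ref{Rem:loc}. The characteristic cycles of these modules are defined by means of this identification. So Theorem \ref{Thm:main} takes the following form.

\begin{Cor}\label{Cor:main}
Let $Q$ be of finite or affine type and let $\A_\lambda(v)$ have finite homological dimension. Then the characteristic cycles of the finite dimensional irreducible $\A_\lambda(v)$-modules form a basis of $L^\a_\omega[\nu]$.
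\end{Cor}

This contains \cite[Theorem 1.2]{BL}. In the affine case, that theorem assumes that $v$ is a multiple of the minimal imaginary root $\delta$ and that $w$ is the coordinate vector at the extending vertex.

\subsection{Earlier work and ideas of the proof}
The proof in \cite{BL} is based on wall-crossing functors. It uses restriction functors for Harish-Chandra bimodules, abelian localization, Rickard complexes, tilting bundles obtained by reduction to positive characteristic, and the perversity of crossing the affine wall. Losev, \cite{L2}, later proved a general perversity theorem and used it, within the same scheme, to treat all framings in affine type. So part (2) of Theorem \ref{Thm:main} is due to these authors. What we offer is a proof that needs none of the tools just listed.

From \cite{BL} we keep the division into a lower bound, an upper bound and injectivity. We also keep the idea of carrying a minimal counterexample from chamber to chamber until a contradiction appears. However, we do this with a single simple equivariant $D$-module. If it is semistable for both $\eta$ and $-\eta$, then semi-invariant operators of weight $\eta$ act bijectively between its finite dimensional isotypic components. Since every pencil of square matrices has a singular member, there can be very few such operators. This replaces the study of the long and the affine wall-crossing functors.

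Let us name our other sources.
\begin{itemize}
\item Comparing multiplicities by means of injective operators is familiar from the theory of weight modules, \cite{Fe}. The conclusion we draw is in the spirit of Vogan's irreducibility theorem for associated varieties, \cite[Section 4]{V}. The root computation that completes it appears, in a different form, in \cite[Section 2.3]{L2}.
\item The operators $E,F$ below come from functors of Zheng, \cite{Z}, and Webster, \cite{W}. Their relation to Nakajima's operators is known, \cite{W,FL}, and we include a proof.
\item Our reflections are $D$-module versions of Maffei's, \cite{Ma}. Lemma \ref{Lem:Fourier} is an elementary counterpart of the relation between the Radon transform and the Rickard complex used in \cite{CDK,BL}.
\item The injectivity of the cycle map in general is attributed in \cite{BL} to unpublished work of Baranovsky and Ginzburg. We prove it using traces, which we bound by the method of Etingof and Schedler, \cite{ES}.
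\end{itemize}

\subsection{Content of the paper}
Sections \ref{S_prelim} and \ref{S_Hecke} are preparatory. The first restates the problem in terms of equivariant $D$-modules, and the second contains two computations with constructible functions. Section \ref{S_road} splits Theorem \ref{Thm:main} into four claims and states the key propositions. These are proved in Sections \ref{S_lower}--\ref{S_inj}.

\section{Preliminaries on quiver varieties and $D$-modules}\label{S_prelim}
\subsection{Properties of quiver varieties}
\subsubsection{Stability}\label{SSS_stab}
Following \cite{CB}, let $Q^w$ be obtained from $Q$ by adding a vertex $\infty$ and $w_i$ arrows from $i$ to $\infty$. Points of $T^*R$ are representations of the double of $Q^w$ of dimension $(v,1)$. The form $(\cdot,\cdot)$ and the reflections $s_i$ extend to the root lattice of $Q^w$, and
\begin{equation}\label{eq:N}
2N=2-\big((v,1),(v,1)\big).
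\end{equation}
The group $W(Q)$ acts on the parameters $\theta,\lambda$ dually to its action on roots.

Extend $\theta$ to $Q^w$ so that $\theta\cdot(v,1)=0$. By \cite{Ki}, a point $x$ is $\theta$-semistable if and only if $\theta\cdot\dim S\leqslant0$ for all subrepresentations $S\subset x$. Its orbit is closed in the semistable locus if and only if it is a direct sum of $\theta$-stable representations.

We call $\theta$ {\it positive} if all $\theta_i>0$, $i\in Q_0$. Such $\theta$ are generic and have the same semistable points: those with no nonzero subrepresentation vanishing at $\infty$. We call these points {\it stable}, and we drop $\theta$ from the notation when it is positive.

Set $P:=\C[T^*R]$. The homogeneous elements of $P^G$ of positive degree cut out the {\it nilpotent} representations, those in which all long paths act by zero. The variety $\Lambda$ of nilpotent points of $\mu^{-1}(0)$ is lagrangian, \cite[Section 12]{Lu}, and $\rho^{-1}(0)=\Lambda^{\theta-ss}/G$.

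\subsubsection{Nakajima's operators}\label{SSS_Nak}
The Hecke correspondence in $\M(v)\times\M(v+\alpha^i)$ consists of the pairs $(x,x')$ such that $x$ is a subrepresentation of $x'$. By \cite[Sections 9, 10]{N2}, the space $\bigoplus_vH_{2N}(\rho^{-1}(0))$ is the module $L_\omega$. Here $f_i$ and $e_i$ act by convolution with this correspondence and its transpose, up to signs depending on $v$.

\subsubsection{Identification of homology}\label{SSS_ident}
Let $\z$ be the center of $\g$ and let $p\in\z^*=(\g^*)^G$ be general. Then $G$ acts freely on $\mu^{-1}(p)$, and the quotient $\M_p$ is a smooth affine symplectic variety. For generic $\theta$, the family $\mu^{-1}(\C p)^{\theta-ss}/G\to\C p$ is topologically trivial, \cite[Sections 4, 9]{N1}. This identifies the (co)homology of $\M^\theta(v)$ with that of $\M_p$, and hence $H_{2N}(\M^\theta(v))$ with $L_\omega[\nu]$.

A finite dimensional $G$-module $\tau$ defines a vector bundle on each of these quotients, again denoted by $\tau$. Since the bundle is defined on the whole family, its Chern classes are respected by the identifications. Polynomials in the Chern classes of the bundles $V_i$ are called {\it tautological} classes.

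\subsection{Nilpotent modules}
A $(G,\lambda)$-{\it equivariant} module is a $D$-module $\F$ with a compatible rational $G$-action whose differential is $\xi\mapsto\xi_R-\lambda(\xi)$. Its $D$-submodules are $G$-stable because $G$ is connected. We write $\F^{G,\chi}$ for the semi-invariants of weight $\chi$.

Twisting the $G$-action by a character shifts $\lambda$ by an element of $\Z^{Q_0}$. So does reversing some arrows of $Q^w$, which changes $R$ but not the Weyl algebra $D$. Only the class of $\lambda$ modulo $\Z^{Q_0}$ will matter, so we allow both operations.

Unless stated otherwise, $D$ carries the Bernstein filtration, and $\Supp(\F)$ is the support of $\gr\F$ for a $G$-stable good filtration on a finitely generated module $\F$. For generic $\theta$, the $\C[\mu^{-1}(0)]$-module $\gr\F$ descends to a coherent sheaf $\Sc_\F$ on $\M^\theta(v)$. By Serre's theorem, for every finite dimensional $G$-module $\tau$ and all $n\gg0$,
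\begin{equation}\label{eq:Serre}
(\gr\F\otimes\tau)^{G,n\theta}=\Gamma(\Sc_\F\otimes\tau\otimes\Str(n\theta)),\qquad H^{>0}(\Sc_\F\otimes\tau\otimes\Str(n\theta))=0.
\end{equation}
The same holds for the filtration of $D$ by the order of an operator. We call the singular support and the characteristic cycle for that filtration the {\it usual} ones.

An equivariant module is {\it admissible} if its $G$-isotypic components are finite dimensional. It is {\it nilpotent} if it is admissible and finitely generated.

\begin{Lem}\label{Lem:nilp}
Let $\F$ be a finitely generated equivariant module.
\begin{enumerate}
\item $\F$ is nilpotent if and only if $\Supp(\F)\subset\Lambda$. This holds whenever $\F$ is generated by a finite dimensional sum of isotypic components.
\item If $\F$ is nilpotent, then the cycle of $\gr\F$ is its usual characteristic cycle, for every orientation of $Q^w$. In particular, $\F$ is holonomic and has finite length.
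\item Let $\F$ be simple. If its usual singular support has stable points and they are all nilpotent, then $\F$ is nilpotent.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\F$ be generated by a finite dimensional sum $\F_0$ of isotypic components, as is the case when $\F$ is nilpotent. Filter it by the spaces $D_{\leqslant n}\F_0$. Since $D^G$ preserves $\F_0$, the invariants of positive degree kill $\gr\F$, so $\Supp(\F)\subset\Lambda$. Conversely, the isotypic components of $\gr\F$ are finitely generated over $P^G$, so they are finite dimensional if $\Supp(\F)\subset\Lambda$. This proves (1).

The Euler field of $R$ lies in $D^G$, so its generalized eigenspaces grade any nilpotent module. An element of $D$ of Euler degree $d$ has order $\leqslant j$ exactly when its Bernstein degree is $\leqslant d+2j$. Hence a good filtration by graded subspaces for one filtration of $D$ can be renumbered, degree by degree, into a good filtration for the other. The associated graded module does not change, and (2) follows.

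In (3), the space $\F^{G,n\theta}$ is nonzero and finite dimensional for positive $\theta$ and $n\gg0$, by (\ref{eq:Serre}). It generates $\F$, so (1) applies.
\end{proof}

For any $\eta\in\Z^{Q_0}$, we call a nilpotent module $\F$ {\it $\eta$-semistable} if $\Supp(\F)$ contains an $\eta$-semistable point. For generic $\theta$, we write $\CC^\theta(\F)\in L_\omega[\nu]$ for the cycle of $\Sc_\F$. It is nonzero exactly when $\F$ is $\theta$-semistable.

\subsection{Hamiltonian reduction}
Let $\theta$ be generic. Microlocalizing to the semistable locus and taking invariants is an exact functor $\pi$ from finitely generated $(G,\lambda)$-equivariant modules to coherent $\A^\theta_\lambda(v)$-modules, and $\gr\pi(\F)=\Sc_\F$. The next lemma is standard, compare \cite[Section 5]{BPW}. We prove it because we do not assume that $\mu$ is flat.

\begin{Lem}\label{Lem:simples}
The classes $[\pi(\F)]$, where $\F$ runs over the $\theta$-semistable simple nilpotent modules, form a basis of $K_0(\A_\lambda^\theta(v)\operatorname{-mod}_{\rho^{-1}(0)})$.
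\end{Lem}
\begin{proof}
The functor $\F\mapsto\F^{G,\chi}$ is represented by the projective object
$$\Qc_\chi:=\big(D/D\{\xi_R-(\lambda+\chi)(\xi)\}\big)\otimes\C_\chi,$$
and $D^G$ surjects onto $\End(\Qc_\chi)^{opp}$. Consequently:
\begin{itemize}
\item[($*$)] if $\F$ is simple and $\F^{G,\chi}\neq0$, then $\F^{G,\chi}$ is a simple $D^G$-module, and it determines $\F$.
\end{itemize}

The module $\pi(\Qc_{n\theta})$ is locally free and quantizes $\Str(-n\theta)$. Let $M$ be coherent. For $n\gg0$ the sheaf $\gr M\otimes\Str(n\theta)$ is globally generated and has no higher cohomology. So its space of sections is $\gr\Hom(\pi(\Qc_{n\theta}),M)$, and $M$ is a quotient of a finite sum of copies of $\pi(\Qc_{n\theta})$. Taking $M=\pi(\F)$ and comparing with (\ref{eq:Serre}), we get
\begin{equation}\label{eq:Hom}
\F^{G,n\theta}=\Hom(\Qc_{n\theta},\F)\xrightarrow{\sim}\Hom(\pi(\Qc_{n\theta}),\pi(\F)),\qquad n\gg0.
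\end{equation}

Present $M$ as the cokernel of a map $\pi(\Qc_{n'\theta})^{\oplus r'}\to\pi(\Qc_{n\theta})^{\oplus r}$ with $n'\gg n$. This map lifts by (\ref{eq:Hom}), so $M=\pi(\F)$ for some $\F$. We may replace $\F$ with the submodule generated by $\F^{G,n\theta}$ for a new $n\gg 0$. If $M$ is supported on $\rho^{-1}(0)$, this space is finite dimensional, so $\F$ becomes nilpotent and has finite length.

Now let $\F$ be simple. Any nonzero coherent submodule of $\pi(\F)$ receives a nonzero map from $\pi(\Qc_{n\theta})$, $n\gg0$. This map lifts to a surjection onto $\F$, so $\pi(\F)$ is simple or zero. If it is nonzero, it determines $\F$ by (\ref{eq:Hom}) and ($*$).
\end{proof}

\subsection{Constructible functions}\label{SS_constr}
A complex valued constructible function $\phi$ on a smooth variety $Y$ is determined by its characteristic cycle $\Ch(\phi)$, a conical lagrangian cycle in $T^*Y$. We write $\int$ for integration with respect to the Euler characteristic. We need three standard facts, in which the signs depend only on dimensions.

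\begin{itemize}
\item[(C1)] For a holonomic module $\F$, let $\phi_\F$ be the stalkwise Euler characteristic of its de Rham complex. Then $\pm\Ch(\phi_\F)$ is the usual characteristic cycle of $\F$. Up to sign, $\F\mapsto\phi_\F$ commutes with smooth pull-back and proper push-forward. See \cite[Chapter 4]{HTT}.
\item[(C2)] Let $Z\subset Y\times Y'$ be a smooth closed subvariety whose projections $p,q$ are smooth and proper. Let $\Nc$ be its conormal bundle, with the sign changed in one factor, and let $a:\Nc\to T^*Y$, $b:\Nc\to T^*Y'$ be the projections. Then $\Ch(q_*p^*\phi)=\pm b_*a^!\Ch(\phi)$, where $a^!$ is the pull-back with supports. For a holonomic module with usual singular support $\Sigma$, the cohomology modules of its image under $q_*p^*$ have usual singular support in $b(a^{-1}\Sigma)$. See \cite[Sections 5.4, 9.4, 11.3]{KS}.
\item[(C3)] Let $\phi$ be a $\C^\times$-invariant constructible function on a vector bundle $\mathcal{E}$. For $\ell\in\mathcal{E}^*$ set
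$$\hat\phi(\ell):=\int_{\ell=0}\phi-\int_{\ell=1}\phi,$$
the integrals being taken in the corresponding fiber. This is the effect of the Fourier-Sato transform on Euler characteristics, and $\Ch(\hat\phi)=\pm\Ch(\phi)$ under the identification $T^*\mathcal{E}=T^*\mathcal{E}^*$. See \cite[Sections VI, VII]{Br}.
\end{itemize}

\section{Hecke operators and Fourier transform}\label{S_Hecke}
\subsection{Functions on Grassmannians}
Fix $i\in Q_0$ and the numbers $v_j$, $j\neq i$, and orient $Q$ so that $i$ is a source. Write
$$\tilde W:=W_i\oplus\bigoplus_{t(a)=i}V_{h(a)},\qquad R=\Hom(V_i,\tilde W)\times\underline R,\qquad G=\GL(V_i)\times\underline G.$$
Set $m:=\dim\tilde W$ and $k:=v_i$, so that $(\nu,\alpha^i)=m-2k$. A point of $T^*R$ is a triple $(A,B,y)$ with $A:V_i\to\tilde W$, $B:\tilde W\to V_i$, $y\in T^*\underline R$. If it is $\theta$-semistable and $\theta_i>0$, then $A$ is injective.

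The open set $R^\circ\subset R$ where $A$ is injective is a principal $\GL(V_i)$-bundle over $Y_k:=\Gr(k,\tilde W)\times\underline R$. We have
$$T^*Y_k=\{(U,X,y)\mid X\in\End(\tilde W),\ \im X\subset U\subset\ker X\},$$
where $(A,B,y)$ with $BA=0$ corresponds to $(\im A,AB,y)$. So $\M(v)$ is the quotient by $\underline G$ of the stable part of $\underline\mu^{-1}(0)\subset T^*Y_k$, where $\underline\mu$ is the moment map of $\underline G$.

Let $\Fun_k$ be the space of $\underline G$-invariant constructible functions on $Y_k$, and $\Fun:=\bigoplus_{k=0}^m\Fun_k$. Suppressing the variable in $\underline R$, define $F:\Fun_k\to\Fun_{k+1}$ and $E:\Fun_{k+1}\to\Fun_k$ by
$$(F\phi)(U')=\int_{U\subset U'}\phi(U),\qquad (E\phi)(U)=\int_{U'\supset U}\phi(U').$$
The kernels of $EF$ and $FE$ on $\Fun_k$ agree off the diagonal, and on the diagonal they equal $m-k$ and $k$. So $\Fun$ is a locally finite, hence semisimple, $\slf_2$-module in which $\Fun_k$ has weight $m-2k$.

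\subsection{Comparison with Nakajima's operators}
For $\phi\in\Fun_k$, the stable part of $\Ch(\phi)\subset\underline\mu^{-1}(0)$ descends to a cycle $c(\phi)$ on $\M(v)$. Let $\Fun'\subset\Fun$ be spanned by the $\phi$ for which this cycle is supported on $\rho^{-1}(0)$.

\begin{Lem}\label{Lem:Hecke}
The subspace $\Fun'$ is an $\slf_2$-submodule. After rescaling by a sign on each weight space, $c:\Fun'\to L_\omega$ intertwines $E,F$ with $e_i,f_i$.
\end{Lem}
\begin{proof}
Apply (C2) to the incidence variety in $Y_k\times Y_{k+1}$. Here
$$\Nc=\{(U\subset U',X,y)\mid \im X\subset U,\ U'\subset\ker X\}.$$
A point of $\Nc$ is a pair of representations $x\subset x'$ whose quotient is one-dimensional and concentrated at $i$. So $x$ is nilpotent if and only if $x'$ is.

The same is true for stability. Indeed, if $x'$ is stable, then so is $x$. If $x$ is stable, a subrepresentation of $x'$ vanishing at $\infty$ meets $x$ trivially. It is then concentrated at $i$, and is zero because $U'$ embeds into $\tilde W$. Hence $E$ and $F$ preserve $\Fun'$.

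We claim that $\underline\mu\circ a=\underline\mu\circ b$ is a submersion at every stable point of $\Nc$. Suppose that $\xi\in\operatorname{Lie}\underline G$ annihilates the image of its differential. Since $\Nc$ is lagrangian, the vector $(\xi x,0)$ is tangent to $\Nc$. This means that $\xi$ commutes with $X$ and $y$ and maps $U$ to $U'$. So $\xi$ defines a homomorphism $x\to x'$ vanishing at $\infty$, and $\xi=0$ by stability.

Therefore the stable part of the scheme $(\underline\mu\circ a)^{-1}(0)$ is smooth of the expected dimension. It follows that on stable cycles in $\underline\mu^{-1}(0)$ the operator $b_*a^!$ is the convolution with this variety. Its quotient by the free action of $\underline G$ is the Hecke correspondence. By \ref{SSS_Nak}, $cF=\pm f_ic$ on each weight space.

Rescale $c$ so that $cF=f_ic$. A weight preserving map of locally finite $\slf_2$-modules that commutes with the lowering operator commutes with $\slf_2$.
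\end{proof}

\subsection{Fourier transform}
Assume $k\leqslant m$. A $G$-invariant constructible function $\phi$ on $R$ depends on $A$ only through $\im A$. So it is the same thing as an element $\phi_0+\ldots+\phi_k$ with $\phi_j\in\Fun_j$.

Set $\hat R:=\Hom(\tilde W,V_i)\times\underline R$, and let $\hat R^\circ$ be the open set where $B$ is surjective. The map $B\mapsto\ker B$ makes $\hat R^\circ$ a principal $\GL(V_i)$-bundle over $Y_{m-k}$. So the Fourier transform $\hat\phi$, restricted to $\hat R^\circ$, is an element $\hat\phi^\circ\in\Fun_{m-k}$.

\begin{Lem}\label{Lem:Fourier}
Let $\dot s:=\exp(F)\exp(-E)\exp(F)$ be the standard lift of the reflection. Then
$$\hat\phi^\circ=\dot s\Big(\phi_k-F\phi_{k-1}+\frac{F^2}{2!}\phi_{k-2}-\ldots\Big).$$
\end{Lem}
\begin{proof}
Fix a surjective $B$ with kernel $K$, and a subspace $U\subset\tilde W$ of dimension $j\leqslant k$. Consider the function $\ell(A)=\operatorname{tr}(BA)$ on the variety of surjections $A:V_i\to U$. The contribution of $U$ to $\hat\phi(B)$ is $\phi_j(U)$ times $\chi(\ell=0)-\chi(\ell=1)$. This number can be computed on the fixed points of any torus preserving $\ell$.

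If $U\cap K\neq0$, let $\C^\times\subset\GL(U)$ scale a line in $U\cap K$ and fix a complement. There are no fixed points, and we get $0$.

If $U\cap K=0$, identify $U$ with $B(U)\subset V_i$ and conjugate $A$ by a maximal torus of $\GL(V_i)$ preserving $U$. The fixed points form $(\C^\times)^j$, on which $\ell$ is the sum of the coordinates, and we get $(-1)^j$. Thus
$$\hat\phi^\circ(K)=\sum_j(-1)^j\int_{U\cap K=0}\phi_j(U).$$

On the other hand, the variety of full flags in $\C^r$ has Euler characteristic $r!$. So the kernel of $\exp(F)\exp(-E)$ at the pair $(K,U)$ is
$$\int_{T\subset U\cap K}(-1)^{j-\dim T}=(-1)^j\sum_t(-1)^t\binom{\dim U\cap K}{t}.$$
This is $(-1)^j$ if $U\cap K=0$, and $0$ otherwise. Hence $\hat\phi^\circ$ is the component in $\Fun_{m-k}$ of $\exp(F)\exp(-E)\phi=\dot s\exp(-F)\phi$. It remains to note that $\dot s$ maps $\Fun_j$ to $\Fun_{m-j}$.
\end{proof}

\section{Roadmap}\label{S_road}
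Let $\I^\theta_\lambda[\nu]\subset L_\omega[\nu]$ be the span of the cycles $\CC^\theta(\F)$ of nilpotent $(G,\lambda)$-equivariant modules. By Lemma \ref{Lem:simples}, it is the image of $\CC_\lambda^\theta$. For positive $\theta$ we write $\CC(\F)$ and $\I_\lambda=\bigoplus_\nu\I_\lambda[\nu]$. Theorem \ref{Thm:main} follows from four claims.
\begin{itemize}
\item[(I)] $\I_\lambda$ is an $\a$-submodule containing $L_\omega^\a$.
\item[(II)] If $Q$ is of finite or affine type, then $\I_\lambda\subset L^\a_\omega$.
\item[(III)] $\CC^\theta_\lambda$ is injective.
\item[(IV)] $\I^\theta_\lambda[\nu]$ is independent of $\theta$.
\end{itemize}

Set $\dot s_i:=\exp(f_i)\exp(-e_i)\exp(f_i)$. The square of this operator acts by a sign on each weight space of $L_\omega$. Claim (I) is a formal consequence of the first key proposition.

\begin{Prop}\label{Prop:refl}
Let $i\in Q_0$. If $\lambda_i\in\Z$, then $e_i$ and $f_i$ preserve $\I_\lambda$.

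Further, let $\lambda$ be arbitrary and let $\F$ be a simple nilpotent module with parameter $\lambda$ and weight $\nu$ such that $\CC(\F)\neq0$. Then there is a nilpotent module $S_i\F$, simple or zero, with parameter $s_i\lambda$ and weight $s_i\nu$, that has the following properties.
\begin{enumerate}
\item $\CC(S_i\F)=\pm\dot s_i(\CC(\F)+f_iu)$ for some $u\in L_\omega[\nu+\alpha^i]$. If $\lambda_i\notin\Z$, one can take $u=0$.
\item If $S_i\F$ is $\theta$-semistable and $\theta_i>0$, then $\F$ is $s_i\theta$-semistable.
\end{enumerate}
\end{Prop}

The same proposition shows that a minimal counterexample to (II) is semistable on the whole Tits cone. In finite and affine types the closure of this cone contains a line that does not lie on any real wall. The second key proposition forbids this.

\begin{Prop}\label{Prop:opp}
Let $N>0$ and $\eta\in\Z^{Q_0}$. Suppose that some simple nilpotent module is both $\eta$-semistable and $(-\eta)$-semistable. Then there is $\beta\in\Z^{Q_0}$ with $0\leqslant\beta\leqslant v$, $(\beta,\beta)=2$ and $\eta\cdot\beta=0$.
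\end{Prop}

For (III) and (IV) we show that, for a Zariski generic parameter, the character of a module is determined by its cycle. This is a dimension count, whose input is claim (I) for $\lambda=0$.

\section{Proof of the lower bound}\label{S_lower}
\subsection{Reflections of modules}\label{SS_refl}
We use the notation of Section \ref{S_Hecke}.

\begin{proof}[Proof of Proposition \ref{Prop:refl}]
Let $\F$ be simple nilpotent with $\CC(\F)\neq0$, so that $k\leqslant m$. Write $\phi_\F=\phi_0+\ldots+\phi_k$. By (C1) and Lemma \ref{Lem:nilp}(2), we have $\phi_k\in\Fun'$ and $c(\phi_k)=\pm\CC(\F)$.

{\it Step 1}. Let $\lambda_i\in\Z$. We may assume $\lambda_i=0$, so that $\F|_{R^\circ}$ descends to $Y_k$. Pull it back to the incidence variety and push it forward to $Y_{k\pm1}$. The simple constituents of the cohomology are holonomic and twisted $\underline G$-equivariant with parameter $(\lambda_j)_{j\neq i}$. By (C2) and the proof of Lemma \ref{Lem:Hecke}, all stable points of their singular supports are nilpotent.

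Lift these constituents to $R(v\pm\alpha^i)^\circ$ and take minimal extensions. Those that have a stable point in the singular support are nilpotent by Lemma \ref{Lem:nilp}(3), and the others contribute nothing to $c$. By (C1), $c(F\phi_k)$ and $c(E\phi_k)$ lie in $\I_\lambda$. Lemma \ref{Lem:Hecke} now gives the first assertion.

{\it Step 2}. Let us construct $S_i\F$. The dimension vector $v'$ of the weight $s_i\nu$ has $v'_i=m-k$. View $\F$ as a $D$-module on $\hat R$ and restrict it to $\hat R^\circ$. The result is simple or zero.

Both $\hat R^\circ$ and $R(v')^\circ$ are principal bundles over $Y_{m-k}$. Their fiber product is $\underline R$ times the variety of exact sequences
$$0\to V_i'\xrightarrow{A'}\tilde W\xrightarrow{B}V_i\to0.$$
The determinant $\Delta$ of the sequence is an invertible function of weight $\det V_i\cdot\det V_i'\cdot(\det\tilde W)^{-1}$. Pull our module back to the fiber product and tensor it with the connection $\Str\Delta^{-\lambda_i}$. Modulo integers, the parameter becomes $0$ at $V_i$, $-\lambda_i$ at $V_i'$, and $\lambda_j-(\alpha^i,\alpha^j)\lambda_i$ at $V_j$. So the module descends to $R(v')^\circ$ and has parameter $s_i\lambda$ there. Let $\F'$ be its minimal extension to $R(v')$.

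The twist does not change characteristic cycles. So, over $R(v')^\circ$, the usual singular support of $\F'$ consists of the points $x'=(A',B',y)$ such that
\begin{equation}\label{eq:xx}
\im A'=\ker B,\qquad A'B'=AB
\end{equation}
for some $x=(A,B,y)\in\Supp(\F)$ with $B$ surjective. A path whose ends are different from $i$ acts in the same way in $x$ and $x'$. As $Q$ has no loops, $x'$ is nilpotent.

If some such $x'$ is stable, then $\F'$ is nilpotent by Lemma \ref{Lem:nilp}(3), and we set $S_i\F:=\F'$. Otherwise we set $S_i\F:=0$.

{\it Step 3}. Let us prove (1). By Lemma \ref{Lem:nilp}(2), (C1) and (C3), the function of $\F$ on $\hat R$ is $\pm\hat\phi_\F$. So $\hat\phi^\circ_\F\in\Fun'$ and $\CC(S_i\F)=\pm c(\hat\phi^\circ_\F)$. By Lemma \ref{Lem:Fourier},
$$\dot s^{-1}\hat\phi_\F^\circ-\phi_k\in\Fun'\cap F\Fun=F\Fun',$$
where the equality holds because $\Fun$ is semisimple. Applying $c$, we get the formula in (1).

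Let $\lambda_i\notin\Z$. A point $r\in R\setminus R^\circ$ is fixed by a subgroup $\C^\times\subset\GL(V_i)$ that scales a line in $\ker A$ and fixes a complement. Pull back the de Rham complex of $\F$ along the constant orbit map $\C^\times\to R$. By equivariance, the monodromy on its cohomology sheaves is $\exp(\pm2\pi\sqrt{-1}\lambda_i)\neq1$. So the stalk at $r$ vanishes. Thus $\phi_j=0$ for $j<k$, and we can take $u=0$.

{\it Step 4}. Let us prove (2). Take a $\theta$-semistable point $x'\in\Supp(S_i\F)$. Then $A'$ is injective, so there is $x\in\Supp(\F)$ as in (\ref{eq:xx}).

Let $S\subset x$ be a subrepresentation, and let $\tilde S\subset\tilde W$ be the subspace formed by its components at the neighbors of $i$ in $Q^w$. Replacing the $i$th component of $S$ with $\tilde S\cap\ker B$, we get a subrepresentation $S'\subset x'$. Since $B$ maps $\tilde S$ into $S$, the difference $\dim S'-s_i\dim S$ is a non-negative multiple of $\alpha^i$. Hence
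$$s_i\theta\cdot\dim S=\theta\cdot s_i\dim S\leqslant\theta\cdot\dim S'\leqslant0,$$
and $x$ is $s_i\theta$-semistable.
\end{proof}

\subsection{Completion of the proof}
\begin{proof}[Proof of (I)]
We have $\dot s_i\I_\lambda\subset\I_{s_i\lambda}$ for all $i$. For $\lambda_i\notin\Z$ this is Proposition \ref{Prop:refl}(1). For $\lambda_i\in\Z$ it holds because $e_i,f_i$ preserve $\I_\lambda=\I_{s_i\lambda}$. Applying the inclusion twice shows that it is an equality. So $\I_\lambda=\dot\sigma\I_{\sigma^{-1}\lambda}$ for any $\sigma\in W(Q)$, where $\dot\sigma$ is a product of the $\dot s_i$ lifting $\sigma$.

The case $v=0$ gives $L_\omega[\omega]\subset\I_{\sigma^{-1}\lambda}$, so $L_\omega[\sigma\omega]\subset\I_\lambda$. If $\beta=\sigma\alpha^i$ is integral, then $(\sigma^{-1}\lambda)_i\in\Z$. So $e_i$ preserves $\I_{\sigma^{-1}\lambda}$, and $\g(Q)_\beta$ preserves $\I_\lambda$.
\end{proof}

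\section{Proof of the upper bound}\label{S_upper}
\subsection{Opposite stability conditions}
\begin{proof}[Proof of Proposition \ref{Prop:opp}]
Let $\F$ be the module in question and set $\Sigma:=\Supp(\F)$.

{\it Step 1}. If the symbol of $d\in D$ does not vanish identically on $\Sigma$, then $d$ acts injectively on $\F$. Indeed, if $du=0$ with $u\neq0$, then $\F=Du$ is a quotient of $D/Dd$.

For a character $\chi$, choose a graded complement $P_\chi\subset P^{G,\chi}$ to the functions vanishing on $\Sigma$. Embed $P_\chi$ into $D^{G,\chi}$ by symmetrization. Then every nonzero element of $P_\chi$ maps each isotypic component $\F_\tau$ injectively into $\F_{\tau\otimes\chi}$.

{\it Step 2}. After replacing $\eta$ with a positive multiple, we have $P_{\pm\eta}\neq0$. Fix $\tau$ with $\F_\tau\neq0$. By Step 1, all the spaces $\F_{\tau\otimes n\eta}$, $n\in\Z$, have the same finite dimension. So $P_{n\eta}$ is a linear space of square matrices whose nonzero elements are invertible. The determinant has a nontrivial zero on any plane, and hence $\dim P_{n\eta}\leqslant1$.

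Pick a nonzero $g\in P_\eta$ and set $O:=\{g\neq0\}\subset T^*R$. Every element of $\C[O]^G$ has the form $g'/g^n$ with $g'\in P^{G,n\eta}$, so it is constant on $\Sigma\cap O$. Since $\Sigma$ is lagrangian, the Poisson bracket of any two elements of $\C[O]^G$ vanishes on $\Sigma\cap O$.

{\it Step 3}. Choose an orbit $Gr\subset\Sigma\cap O$ that is closed in $O$. Its stabilizer $H$ is reductive, and $\g r$ is isotropic because $\mu(r)=0$.

Let $I\subset\C[O]$ be the ideal of $Gr$. The map $I^G\to(I/I^2)^G$ is onto, so every $H$-invariant conormal vector to $Gr$ at $r$ is the differential of an invariant. The corresponding hamiltonian vectors fill the skew-orthogonal complement of $(\g r)^H$ in the symplectic space $(T^*R)^H$. By Step 2, this complement is isotropic. So $(\g r)^H$ is lagrangian:
\begin{equation}\label{eq:lagr}
\dim(T^*R)^H-2\dim(\g r)^H=0.
\end{equation}

{\it Step 4}. The set $O$ is the preimage of an open subset of the GIT quotient, so $Gr$ is closed in the $\eta$-semistable locus. By \ref{SSS_stab},
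$$r=r_0\oplus r_1^{\oplus n_1}\oplus\ldots\oplus r_l^{\oplus n_l},$$
where the $r_j$ are pairwise non-isomorphic and $\eta$-stable, and only $r_0$ is nonzero at $\infty$. Their dimension vectors $\beta_j$ satisfy $\eta\cdot\beta_j=0$, and $H=\prod_{j\geqslant1}\GL(n_j)$.

The space $(T^*R)^H$ is the direct sum of the representation spaces of the double of $Q^w$ for the vectors $\beta_j$. These have dimensions $2\beta_j\cdot\beta_j-(\beta_j,\beta_j)$. The subspace $(\g r)^H$ is the direct sum of the tangent spaces to the orbits of the $r_j$, which are isotropic of dimensions $\beta_j\cdot\beta_j-1$. So the left hand side of (\ref{eq:lagr}) is the sum of the non-negative numbers $2-(\beta_j,\beta_j)$, and all of them vanish.

If $l=0$, then $N=0$ by (\ref{eq:N}). Hence $l>0$, and we take $\beta=\beta_1$.
\end{proof}

\subsection{Completion of the proof}
Let $J\subset L_\omega$ be the sum of the subspaces $\g(Q)_{-\beta}L_\omega$ over the positive integral real roots $\beta$.

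\begin{Lem}\label{Lem:Tits}
Let $\F$ be a simple nilpotent module with $\CC(\F)\notin J$. Then $\F$ is $\sigma\theta$-semistable for all $\sigma\in W(Q)$ and all positive $\theta$.
\end{Lem}
\begin{proof}
Take a reduced expression $\sigma=s_{i_1}\ldots s_{i_l}$. Set $\dot\sigma_j:=\dot s_{i_1}\ldots\dot s_{i_j}$ and $\beta_j:=s_{i_1}\ldots s_{i_{j-1}}\alpha^{i_j}$, a positive real root. Define $\F_0:=\F$ and $\F_j:=S_{i_j}\F_{j-1}$. We claim that
$$\dot\sigma_j\CC(\F_j)\in\pm\CC(\F)+J.$$
In particular, $\CC(\F_j)\neq0$, so the construction can be continued.

Indeed, by Proposition \ref{Prop:refl}(1),
$$\pm\dot\sigma_j\CC(\F_j)=\dot\sigma_{j-1}\CC(\F_{j-1})+\dot\sigma_{j-1}f_{i_j}u.$$
The last term lies in $\g(Q)_{-\beta_j}L_\omega$. The $i_j$th coordinate of the parameter of $\F_{j-1}$ is $\lambda\cdot\beta_j$, so this term is absent unless $\beta_j$ is integral. The claim follows by induction.

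Thus $\F_l$ is $\theta$-semistable. As the expression is reduced, the $i_j$th coordinate of $s_{i_{j+1}}\ldots s_{i_l}\theta$ is positive. Now apply Proposition \ref{Prop:refl}(2) for $j=l,\ldots,1$.
\end{proof}

\begin{proof}[Proof of (II)]
Suppose that $\I_\lambda[\nu]\neq L^\a_\omega[\nu]$, with $v$ minimal. Then $\nu$ is a weight of $L_\omega$ outside $W(Q)\omega$, so $N>0$ by \cite[Proposition 11.4]{Kac}.

The module $L_\omega$ has a positive definite hermitian form for which opposite root spaces are adjoint, \cite[Theorem 11.7]{Kac}. Pick a nonzero $x\in\I_\lambda[\nu]$ orthogonal to $L_\omega^\a$. Let $\beta$ be a positive integral real root. The space $\g(Q)_\beta x$ is orthogonal to $L^\a_\omega$. It also lies in $\I_\lambda[\nu+\beta]=L_\omega^\a[\nu+\beta]$, by (I) and minimality. So it is zero, which means that $x$ is orthogonal to $J$. Hence $\I_\lambda[\nu]\not\subset J$, and there is a simple nilpotent $\F$ of weight $\nu$ with $\CC(\F)\notin J$.

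The real vectors $\eta$ for which some point of $\Supp(\F)$ satisfies the inequalities of \ref{SSS_stab} form a finite union of closed cones. So, by Lemma \ref{Lem:Tits}, $\F$ is $\eta$-semistable for every $\eta\in\Z^{Q_0}$ in the closure of the Tits cone. This closure is the whole space in finite type and the half-space $\eta\cdot\delta\geqslant0$ in affine type, \cite[Proposition 5.8]{Kac}.

In finite type, let $\eta$ be positive. In affine type, choose $\eta$ with $\eta\cdot\delta=0$ so that the only $\beta\in\Z^{Q_0}$ with $0\leqslant\beta\leqslant v$ and $\eta\cdot\beta=0$ are multiples of $\delta$. These have $(\beta,\beta)=0$. In both cases $\F$ is semistable for $\eta$ and for $-\eta$, which contradicts Proposition \ref{Prop:opp}.
\end{proof}

\section{Injectivity of $\CC$ and change of stability}\label{S_inj}
In this section $Q$ is any quiver without loops and $v$ is fixed. We may assume that the varieties $\M^\theta(v)$ are nonempty. Set $h:=\dim L_\omega[\nu]$.

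\subsection{Cycles and multiplicities}
The following lemma is the top degree case of Kirwan surjectivity, \cite{MN2}. This case has a direct proof.

\begin{Lem}\label{Lem:taut}
Tautological classes span $H^{2N}(\M(v))$.
\end{Lem}
\begin{proof}
We show by induction on $v$ that any nonzero $x\in L_\omega[\nu]$ pairs nontrivially with a tautological class. The case $v=0$ is clear. Otherwise $e_ix\neq0$ for some $i$, and so $\langle\gamma,e_ix\rangle\neq0$ for a tautological class $\gamma$ on $\M(v-\alpha^i)$. Then $\langle b_*a^*\gamma,x\rangle\neq0$, where $a,b$ are the projections of the Hecke correspondence.

By the proof of Lemma \ref{Lem:Hecke}, this correspondence lies in the bundle of hyperplanes $U\subset V_i$ over $\M(v)$ as the zero scheme of the section $B:\tilde W/V_i\to V_i/U$, and it has the expected codimension. So $b_*a^*\gamma$ is the integral, along the fibers of this projective bundle, of a polynomial in $c_1(V_i/U)$ with tautological coefficients. It is therefore tautological.
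\end{proof}

Let $\gamma$ be a symmetric polynomial of degree $N$ in the Chern roots $x_j$ of the bundles $V_i$. Substituting $e^{x_j}-1$ for $x_j$ gives a virtual character of $G$. Its Chern character is $\gamma$, since there is no cohomology above degree $2N$. So we can choose virtual $G$-modules $\tau_1,\ldots,\tau_h$ whose Chern characters form a basis of $H^{2N}$. By \ref{SSS_ident}, this holds for all generic $\theta$ at once.

For an admissible module $\F$ and $\chi\in\Z^{Q_0}$, define $t_\chi(\F)\in L_\omega[\nu]$ by
$$\langle\ch\tau_j,t_\chi(\F)\rangle=\dim(\F\otimes\tau_j)^{G,\chi},\qquad j=1,\ldots,h.$$
This is additive in $\F$. If $\F$ is nilpotent and $\theta$ is generic, then $\Sc_\F$ has projective support of dimension at most $N$. As $\ch\tau_j$ has pure degree $2N$, the Riemann-Roch theorem, \cite[Theorem 18.3]{Fu}, gives for every $\chi$
\begin{equation}\label{eq:RR}
\sum_q(-1)^q\dim H^q(\Sc_\F\otimes\tau_j\otimes\Str(\chi))=\langle\ch\tau_j,\CC^\theta(\F)\rangle.
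\end{equation}
Together with (\ref{eq:Serre}), this shows that
\begin{equation}\label{eq:limit}
t_{\chi+n\theta}(\F)=\CC^\theta(\F)\quad\text{for }n\gg0.
\end{equation}

We regard $\lambda+\chi$ as a point of $\z^*$. These points are Zariski dense, so any nonempty open $\Omega\subset\z^*$ contains one of them. It then contains $\lambda+\chi+n\theta$ for all but finitely many $n$. We will use this together with (\ref{eq:limit}) several times.

\subsection{Traces}
Let $\V$ be a finite dimensional $G$-module. Set
$$\B:=(D\otimes\End\V)^G,\qquad \Phi(\xi):=\xi_R\otimes1+1\otimes\xi_\V,$$
$$T:=\B\big/\Big([\B,\B]+\big((D\otimes\End\V)\Phi([\g,\g])\big)^G\Big).$$
The subspace $\Phi(\z)$ is central in $\B$, so $T$ is a $\C[\z^*]$-module.

For a nilpotent $(G,\lambda)$-equivariant module $\F$, the space $(\F\otimes\V)^{G,\chi}$ is a finite dimensional $\B$-module, on which $\Phi(\xi)$ acts by $(\lambda+\chi)(\xi)$. So its character is a linear function on the fiber $T_{\lambda+\chi}$.

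\begin{Lem}\label{Lem:T}
The $\C[\z^*]$-module $T$ is finitely generated, of rank at most $h$.
\end{Lem}
\begin{proof}
Set $\B^0:=\gr\B=(P\otimes\End\V)^G$. Taking symbols of commutators shows that $\gr T$ is a quotient of the non-negatively graded $\C[\z^*]$-module
$$T^0:=\B^0\big/\Big([\B^0,\B^0]+\{P^G,\B^0\}+\big((P\otimes\End\V)\mu^*([\g,\g])\big)^G\Big).$$
It is enough to prove the lemma for $T^0$. Its fiber at $p\in\z^*$ is the quotient of $\B_p^0:=(\C[\mu^{-1}(p)]\otimes\End\V)^G$ by commutators and by brackets with $P^G$.

For $p=0$ we use \cite[Theorem 1.1]{ES}, which is valid for non-reduced schemes as well: if a finitely generated Poisson algebra $C$ has finitely many symplectic leaves and $M$ is a finitely generated Poisson module, then $\dim M/\{C,M\}<\infty$. We take $M=\B^0_0$ and $C=P^G/I^2$, where $I$ is the ideal of $\mu^{-1}(0)\quo G$. The leaves are the finitely many strata by representation type, \cite{BS}. So the fiber at $0$ is finite dimensional, and $T^0$ is finitely generated by the graded Nakayama lemma.

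For general $p$, the algebra $\B^0_p$ consists of the endomorphisms of a vector bundle on the affine symplectic variety $\M_p$. The matrix trace identifies the fiber of $T^0$ with $\C[\M_p]/\{\C[\M_p],\C[\M_p]\}$. Multiplication by the symplectic volume form identifies the latter with $H^{2N}(\M_p)$, which has dimension $h$.
\end{proof}

\begin{Prop}\label{Prop:trace}
For each $\psi\in\Z^{Q_0}$ there is a nonempty Zariski open set $\Omega\subset\z^*$ such that the following holds whenever $\lambda+\chi\in\Omega$ and $\F$ is a nilpotent $(G,\lambda)$-equivariant module.
\begin{enumerate}
\item The character of the $D^G$-module $\F^{G,\chi}$ is the image of $t_\chi(\F)$ under a linear map independent of $\F$.
\item $t_\chi(\F)=t_{\chi+\psi}(\F)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $\V$ be a sum of distinct irreducible modules that includes the trivial module and all constituents of $\tau_j$ and $\tau_j\otimes\C_{-\psi}$. Replacing each constituent with the projector onto it, we get elements $b_j,b'_j\in\B$. Their traces on $(\F\otimes\V)^{G,\chi}$ are $\langle\ch\tau_j,t_\chi(\F)\rangle$ and $\langle\ch\tau_j,t_{\chi+\psi}(\F)\rangle$. By Lemma \ref{Lem:T}, $T$ is free of rank at most $h$ over some nonempty open set $\Omega$.

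For the parameter $0$ we have $\a=\g(Q)$. So, by (I), there are nilpotent $(G,0)$-equivariant modules $\F_1,\ldots,\F_h$ whose cycles form a basis of $L_\omega[\nu]$. By (\ref{eq:limit}), there is a Zariski dense set of integral points $\chi\in\Omega$ such that
$$t_\chi(\F_l)=t_{\chi+\psi}(\F_l)=\CC(\F_l),\qquad l=1,\ldots,h.$$
At such a point, the characters coming from the $\F_l$ pair non-degenerately with $b_1,\ldots,b_h$. As $\dim T_\chi\leqslant h$, the $b_j$ form a basis of $T_\chi$ and these characters form a basis of $T_\chi^*$. It follows that $b_j=b_j'$ in $T_\chi$.

By density, $b_j=b'_j$ over all of $\Omega$, which proves (2). After shrinking $\Omega$, the $b_j$ form a basis of every fiber. Then the character of $(\F\otimes\V)^{G,\chi}$ depends linearly on $t_\chi(\F)$. Restricting it to the corner $D^G\subset\B$ given by the trivial summand of $\V$, we get (1).
\end{proof}

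\subsection{Completion of the proof}
\begin{proof}[Proof of (III)]
Let $\F_1,\ldots,\F_r$ be pairwise non-isomorphic $\theta$-semistable simple nilpotent modules. Take $\Omega$ from Proposition \ref{Prop:trace} for $\psi=0$. By (\ref{eq:Serre}) and (\ref{eq:limit}), we can choose $\chi$ with $\lambda+\chi\in\Omega$ such that $\F_l^{G,\chi}\neq0$ and $t_\chi(\F_l)=\CC^\theta(\F_l)$ for all $l$.

By ($*$), the $\F_l^{G,\chi}$ are pairwise non-isomorphic simple $D^G$-modules, so their characters are linearly independent. By Proposition \ref{Prop:trace}(1), so are the cycles $\CC^\theta(\F_l)$. Now use Lemma \ref{Lem:simples}.
\end{proof}

\begin{proof}[Proof of (IV)]
Let $\theta,\theta'$ be generic. Take $\Omega$ from Proposition \ref{Prop:trace} for $\psi=\theta'$, and choose $\chi$ with $\lambda+\chi+n\theta'\in\Omega$ for all $n\geqslant0$. By part (2) of that proposition and (\ref{eq:limit}), $t_\chi=\CC^{\theta'}$ on all nilpotent modules.

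It follows that $t_\chi(\Hc)\in\I^{\theta'}_\lambda[\nu]$ for every admissible $\Hc$. Indeed, $t_\chi$ involves only finitely many isotypic components, and they generate a nilpotent submodule.

Let $\F$ be nilpotent. Cover $(T^*R)^{\theta-ss}$ by finitely many sets $\{g\neq0\}$, where each $g$ is a homogeneous semi-invariant. Form the \v{C}ech complex of the microlocalization of $\F$ and take its $G$-finite part. The cohomology groups $\Hc^q$ of this complex are $(G,\lambda)$-equivariant $D$-modules.

For a finite dimensional $G$-module $\tau$, the spaces $(\Hc^q\otimes\tau)^{G,\chi}$ are the cohomology of a complex with an exhaustive, complete and separated filtration. The associated graded complex is the \v{C}ech complex of $\Sc_\F\otimes\tau\otimes\Str(\chi)$ on $\M^\theta(v)$, which has finite dimensional cohomology. So the filtered complex also has finite dimensional cohomology, with the same Euler characteristic. Thus the $\Hc^q$ are admissible, and (\ref{eq:RR}) gives
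$$\CC^\theta(\F)=\sum_q(-1)^qt_\chi(\Hc^q)\in\I_\lambda^{\theta'}[\nu].$$
Exchanging $\theta$ and $\theta'$ finishes the proof.
\end{proof}

Theorem \ref{Thm:main} is now proved.

\begin{Rem}\label{Rem:loc}
Derived localization is not used in the proof of Theorem \ref{Thm:main}. It serves only to define the cycles in Corollary \ref{Cor:main}. The theorem of \cite{MN1} assumes that $\mu$ is flat, and we recall the reason, given in \cite{BL}, why this is no restriction in finite and affine types.

Perform the quantum reduction in stages and use the two presentations of a Grassmannian from Section \ref{SS_refl}. This replaces $(\nu,\theta)$ with $(s_i\nu,s_i\theta)$ and changes the parameter, but not the sheaf of algebras, compare \cite[Section 6.4]{L1}. So we may assume that $\nu$ is dominant, and also that $w\neq0$. By \cite[Theorem 1.1]{CB}, $\mu$ is flat provided
$$(\nu,\gamma)+\tfrac12(\gamma,\gamma)\geqslant\sum_j\big(1-\tfrac12(\beta_j,\beta_j)\big)$$
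for every sum $\gamma=\sum_j\beta_j\leqslant v$ of positive roots of $Q$. This holds because $(\gamma,\gamma)\geqslant0$, a real root contributes $0$ to the right hand side, and an imaginary root contributes $1\leqslant(\nu,\beta_j)$.
\end{Rem}

\end{document}
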